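\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gen}[1]{\mathfrak{#1}}
\newcommand{\J}{\mathfrak J}
\newcommand{\Jh}{\widehat{\mathfrak J}}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\Sm}{\mathrm S}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}

\title{Factorized Scattering from the Dynamic Yangian of AdS/CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local higher charges make two-dimensional scattering elastic and factorized. For the nonlocal Yangian charges of centrally extended $\gen{su}(2|2)$, the analogous statement has been tested for three fundamental particles, numerically and with conserved rapidities as an input. Here we prove it for any number of magnons and bound states, at any positive coupling. The Yangian forbids particle production, conserves the individual momenta, and fixes the S-matrix to the factorized one up to a scalar function. The proof rests on a necessary and sufficient condition for the irreducibility of an arbitrary tensor product of these multiplets, valid for all complex kinematics.
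\end{abstract}

\tableofcontents

\section{Introduction}

A conserved charge that acts additively on asymptotic particles, and grows nonlinearly with their momenta, moves wave packets relative to each other. In two dimensions this is the classic route to elastic and factorized scattering \cite{SW,Parke}. Yangian charges also act on pairs of particles, so this route is not directly open to them. L\"uscher nevertheless used them to exclude particle production in the nonlinear sigma model \cite{Luscher}. How much of the S-matrix do they determine in general?

Loebbert and Spiering \cite{LS} studied this question for $3\to3$ scattering in the fundamental representations of $\gen{su}(N)$, $\gen u(1|1)$ and $\gen{su}(2|2)$. Their hardest example is the dynamic representation of centrally extended $\gen{su}(2|2)$, which describes the magnons of AdS/CFT \cite{B05}. There they assumed that the rapidities are conserved and found factorization at sample numerical values of the parameters. They left a general proof as an open problem.

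By Schur's lemma, this is a problem about the irreducibility and inequivalence of tensor products. For conventional Yangians the relevant theory is well developed. Irreducibility criteria are known for $\gen{sl}(2)$ \cite{CP}, for $\gen{gl}(N)$ \cite{NT,Molev} and, by recent work of Futorny, Li and Zhang, for covariant representations of $\gen{gl}(m|n)$ \cite{FLZ}. These results do not cover AdS/CFT. An outer automorphism removes the two extra central charges from any one particle, but the automorphism depends on the particle's momentum.

For the centrally extended algebra, the Lie algebra representations are understood \cite{B06,MM}. The two-particle S-matrices of bound states were obtained from the Yangian in \cite{dL,ADT}, and by fusion, together with their Yang--Baxter equation, in \cite{BdLN}. Beisert asked in \cite{B07} at which spectral parameters the tensor products of this Yangian become reducible. We are not aware of an earlier answer for general products of magnons and bound states.

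In this paper we give that answer and use it to solve the Yangian constraints for all $m\to n$ processes, cf.\ Table~\ref{tab}. Section~\ref{sec:setup} introduces the algebra and its representations. Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} proves them.

\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|}\hline
 & Ref.~\cite{LS} & here\\\hline\hline
processes & $2\to2$, $3\to3$ & all $m\to n$\\
multiplets & fundamental & all bound-state numbers\\
no particle production & not examined & proved\\
conserved rapidities & assumed for $3\to3$ & proved\\
factorization up to a scalar & numerical & proved\\
reducible kinematics & not examined & determined exactly\\\hline
\end{tabular}
\caption{Consequences of the dynamic Yangian of $\gen{su}(2|2)\ltimes\mathbb R^2$.}
\label{tab}
\end{table}

\section{Dynamic Yangian Symmetry and the S-matrix}
\label{sec:setup}

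\subsection{The Yangian Algebra}

Let $\gen g$ be the complexification of $\gen{su}(2|2)\ltimes\mathbb R^2$. It contains two $\gen{su}(2)$ triplets $\gen R^a_b$ and $\gen L^\alpha_\beta$, supercharges $\gen Q^\alpha_a$ and $\gen S^a_\alpha$ that are doublets of both, and central charges $\gen C,\gen P,\gen K$. With $\varepsilon^{12}=\varepsilon_{12}=1$,
\begin{gather}
\{\gen Q^\alpha_b,\gen S^c_\delta\}=\delta^c_b\gen L^\alpha_\delta+\delta^\alpha_\delta\gen R^c_b+\delta^c_b\delta^\alpha_\delta\gen C,\nonumber\\
\{\gen Q^\alpha_b,\gen Q^\gamma_d\}=\varepsilon^{\alpha\gamma}\varepsilon_{bd}\gen P,\qquad
\{\gen S^a_\beta,\gen S^c_\delta\}=\varepsilon^{ac}\varepsilon_{\beta\delta}\gen K.\label{alg}
\end{gather}
We use the Hopf algebra $\Y$ of \cite{B07}. It is generated by the level-0 charges $\J\in\gen g$, by level-1 charges $\Jh$ with $[\J,\Jh'\}=\widehat{[\J,\J'\}}$, and by an invertible central braiding element $\U$. The Serre relations play no role below and may be omitted.

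\paragraph{Coproduct and Antipode.}
Set $[\gen Q]=-[\gen S]=1$, $[\gen P]=-[\gen K]=2$, and $[\J]=0$ otherwise. All tensor products are graded. The coproduct is $\Delta\U=\U\otimes\U$ and
\begin{equation}\label{cop}
\Delta\J=\J\otimes1+\U^{[\J]}\otimes\J,\qquad
\Delta\Jh=\Jh\otimes1+\U^{[\J]}\otimes\Jh+\text{bilocal terms}.
\end{equation}
The bilocal terms contain only level-0 charges and $\U$. We need them explicitly in one case:
\begin{align}
\Delta\widehat{\gen R}^a_b={}&\widehat{\gen R}^a_b\otimes1+1\otimes\widehat{\gen R}^a_b
+\tfrac12\gen R^a_c\otimes\gen R^c_b-\tfrac12\gen R^c_b\otimes\gen R^a_c
-\tfrac12\gen S^a_\gamma\,\U\otimes\gen Q^\gamma_b-\tfrac12\gen Q^\gamma_b\,\U^{-1}\otimes\gen S^a_\gamma\nonumber\\
&+\tfrac14\delta^a_b\big(\gen S^d_\gamma\,\U\otimes\gen Q^\gamma_d+\gen Q^\gamma_d\,\U^{-1}\otimes\gen S^d_\gamma\big).\label{copR}
\end{align}
The antipode sends $\J\mapsto-\U^{-[\J]}\J$, $\Jh\mapsto-\U^{-[\J]}\Jh$ and $\U\mapsto\U^{-1}$. It squares to the identity, so left and right duals of representations agree.

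\paragraph{Raising and Lowering Operators.}
Put $h=\gen R^1_1-\gen R^2_2$, $e=\gen R^1_2$, $f=\gen R^2_1$, and collect the supercharges into columns and rows,
\begin{equation}
F^\alpha=\begin{pmatrix}\gen Q^\alpha_1\\ \varepsilon^{\alpha\beta}\gen S^2_\beta\end{pmatrix},\qquad
E_\alpha=\big(\gen S^1_\alpha,\ -\varepsilon_{\alpha\beta}\gen Q^\beta_2\big).
\end{equation}
A dot contracts both indices, as in $F\cdot E=\sum_{I,\alpha}F^\alpha_IE^I_\alpha$. The operators $e,E,F,f$ change $h$ by $2,1,-1,-2$. The remaining generators span $\gen g_0=\langle h,\gen L,\gen C,\gen P,\gen K\rangle$. By \eqref{alg}, the anticommutators $\{E,F\}$ span $\gen g_0$, and $\{F^\alpha_I,F^\beta_J\}=-\varepsilon^{\alpha\beta}\varepsilon_{IJ}f$.

\subsection{Magnons and Bound States}

Fix the coupling $g>0$. A particle is labeled by nonzero complex numbers $x=(x^+,x^-,U)$ with
\begin{equation}
U^2=\frac{x^+}{x^-},\qquad u^\pm:=g\Big(x^\pm+\frac1{x^\pm}\Big)=u\pm\frac{i\ell}2,\qquad \ell\in\{1,2,\dots\}.
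\end{equation}
Here $u$ is the rapidity and $\ell$ the bound-state number, with $\ell=1$ for the fundamental magnon. Following \cite{AF}, the multiplet $V(x)$ is the $4\ell$-dimensional space of homogeneous polynomials of degree $\ell$ in bosonic variables $w_1,w_2$ and fermionic variables $\theta^1,\theta^2$. The generators $\gen R$ and $\gen L$ rotate $w$ and $\theta$, and
\begin{equation}\label{rep}
\gen Q^\alpha_a=a\,\theta^\alpha\partial_{w_a}+b\,\varepsilon^{\alpha\beta}\varepsilon_{ab}\,w_b\partial_{\theta^\beta},\qquad
\gen S^a_\alpha=c\,\varepsilon^{ab}\varepsilon_{\alpha\beta}\,\theta^\beta\partial_{w_b}+d\,w_a\partial_{\theta^\alpha},\qquad
\Jh=iu\,\J,
\end{equation}
where
\begin{equation}\label{M}
M(x)=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\sqrt{\frac g\ell}\begin{pmatrix}1&1-x^+/x^-\\ i/x^+&i(x^--x^+)\end{pmatrix},\qquad\det M=1.
\end{equation}
We have set the rescaling parameters $\alpha,\gamma$ of \cite{B07} to one. The central charges take the values
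\begin{equation}\label{central}
C=-\tfrac\ell2+ig(x^--x^+),\qquad P=g(1-U^2),\qquad K=g(1-U^{-2}).
\end{equation}

We write $V_k=V(x_k)$. In any product $W=V_1\otimes\dots\otimes V_n$ the largest eigenvalue of $h$ belongs to a single \emph{top state} $\Omega_W=w_1^{\ell_1}\otimes\dots\otimes w_1^{\ell_n}$. A state has \emph{depth} $s$ if its $h$-eigenvalue is lower by $s$. We call $W$ \emph{cyclic} if $W=\Y\Omega_W$. Every submodule is graded by depth and by the fermion parity $(-1)^{2\gen L^1_1}$.

\paragraph{Antiparticles.}
Since $M$ is invertible, the supercharges span all $\theta\partial_w$ and $w\partial_\theta$, so $V(x)$ is irreducible under $\gen g$. It is therefore the unique irreducible quotient of the $\gen g$-module induced from its top state, and as such it is determined by $\ell,C,P,K$. The antipode replaces $(C,P,K)$ by $(-C,-U^{-2}P,-U^2K)$ and preserves the relation $\Jh=iu\J$. Comparison with \eqref{central} gives
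\begin{equation}\label{dual}
V(x)^*\cong V(\bar x),\qquad W^*\cong V(\bar x_n)\otimes\dots\otimes V(\bar x_1),\qquad \bar x=(1/x^+,1/x^-,1/U).
\end{equation}

\paragraph{The Fundamental S-Matrix.}
Apart from the Hopf algebra itself, we import a single result on this Yangian. It is the invariance of the explicit two-magnon S-matrix of \cite{B05,B06}, established by computer algebra in \cite{B07} and confirmed in \cite{LS}:
\begin{itemize}
\item[(S)] If $\ell_1=\ell_2=1$ and $u_1-u_2\notin\{0,\pm i\}$, there is a $\Y$-intertwiner $V_1\otimes V_2\to V_2\otimes V_1$ that maps top state to top state.
\end{itemize}

\section{Constraint Equations and Summary of Results}
\label{sec:results}

Let $W=V(x_1)\otimes\dots\otimes V(x_n)$ and $W'=V(x'_1)\otimes\dots\otimes V(x'_m)$. The Yangian constraints on a linear map $\Sm:W'\to W$ are
\begin{equation}\label{constraints}
\J\,\Sm=\Sm\,\J,\qquad \Jh\,\Sm=\Sm\,\Jh\qquad\text{for all }\J\in\gen g .
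\end{equation}

\subsection{Complex Kinematics}

We call two particles $j,k$ \emph{resonant} if, possibly after exchanging $j$ and $k$, one of the following holds:
\begin{itemize}
\item[(A)] $x_j^-=x_k^+$;
\item[(B)] $u_k^+-u_j^-=ir$ for an integer $0<r<\min(\ell_j,\ell_k)$;
\item[(C)] $\ell_j\ne\ell_k$ and at least one of the equations $x_j^+x_k^+=1$, $x_j^-x_k^-=1$ holds, or $\ell_j=\ell_k$ and both hold.
\end{itemize}
For fundamental magnons these are the bound-state condition and the particle--antiparticle condition. A particle is never resonant with a copy of itself, because (C) would make $u^+-u^-$ real.

\begin{theorem}\label{t1}
The product $V_1\otimes\dots\otimes V_n$ is irreducible under $\Y$ if and only if no two of its particles are resonant.
\end{theorem}

For a nonresonant pair we shall find a unique intertwiner $\Sm_{jk}$ that exchanges the two factors and maps top state to top state. In the next theorem the sign of $U$ is chosen once for each $(x^+,x^-)$.

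\begin{theorem}\label{t2}
Suppose that neither $W$ nor $W'$ contains a resonant pair. Then \eqref{constraints} has a nonzero solution if and only if $m=n$ and $(x'_1,\dots,x'_n)$ is a permutation of $(x_1,\dots,x_n)$. In that case the solution is unique up to a scalar. It is the product of the $\Sm_{jk}$ along any sequence of neighboring exchanges that realizes the permutation.
\end{theorem}

\subsection{Real Momenta and Factorized Scattering}

A physical particle of momentum $0<p<2\pi$ has
\begin{equation}
x^\pm=e^{\pm ip/2}\,\frac{\ell+\sqrt{\ell^2+16g^2\sin^2(p/2)}}{4g\sin(p/2)},\qquad U=e^{ip/2},\qquad u\in\mathbb R .
\end{equation}
Such particles are never resonant, even at equal momenta. Condition (A) fails because $x^+$ and $x^-$ lie in opposite half-planes, (B) because $\operatorname{Im}(u_k^+-u_j^-)=(\ell_j+\ell_k)/2$, and (C) because $|x^\pm|>1$.

Incoming states are square-integrable functions of the momenta with values in $W$, on the open set where the velocities strictly decrease from left to right. Outgoing states have the opposite order. We sum over all $n\ge0$ and all $\ell_k$.

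\begin{theorem}\label{t3}
Let $\Sm$ be a bounded operator from outgoing to incoming states whose kernel obeys \eqref{constraints} as a distribution. Then
\begin{equation}\label{fact}
\Sm_{m\to n}=\delta_{mn}\;s_n(x_1,\dots,x_n)\;\prod_{k=1}^n\delta_{\ell_k,\ell'_{n+1-k}}\,\delta(p_k-p'_{n+1-k})\;\prod_{j<k}\Sm_{jk}
\end{equation}
with scalar functions $s_n$. The last product is ordered as in Theorem~\ref{t2}.
\end{theorem}

\paragraph{The Scalar Factor.}
Every choice of $s_n$ solves \eqref{constraints}, so Theorem~\ref{t3} is all that the symmetry can give. It does imply that $\Sm$ commutes with $\exp i\sum_k\varphi(\ell_k,p_k)$ for every real function $\varphi$. These are the operators that displace trajectories in the argument of \cite{SW,Parke}. Suppose one also adopts the cluster property used there: the amplitude tends to the product of two-particle amplitudes when the collisions are far apart. Then $s_n$ is the product of the $s_2$.

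\paragraph{Two Copies of the Algebra.}
The worldsheet excitations of AdS/CFT carry two copies of $\Y$. By Theorem~\ref{t1} and Burnside's theorem, these generate all linear operators on $W\otimes W$. Under one copy, this space is a sum of copies of $W$. Theorems~\ref{t2} and~\ref{t3} therefore hold for the full multiplets, with $\Sm_{jk}\otimes\Sm_{jk}$ in place of $\Sm_{jk}$.

\paragraph{Hexagons.}
By \eqref{dual}, an invariant linear functional on $W\otimes V(\bar x_1)\otimes\dots\otimes V(\bar x_n)$ is the same as an intertwiner $W\to V_n\otimes\dots\otimes V_1$. For nonresonant $W$ it is thus unique up to a scalar. It equals the factorized S-matrix followed by the pairing of particles with antiparticles. This is the structure conjectured for the hexagon form factor in \cite{BKV}. We do not prove that the hexagon has this invariance, only that the invariance forces this structure for every $n$.

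\section{Analytic Solution of the Yangian Constraints}
\label{sec:proofs}

We prove cyclicity by lowering one particle step by step while the others stay in their top state. This strategy is familiar from conventional Yangians and quantum affine algebras \cite{CP,Chari}. Here all steps are fermionic, and each is controlled by a $2\times2$ matrix.

\subsection{A Triangular Level-1 Charge}

\paragraph{Absorbing the Braiding.}
We write states of $W$ as products of polynomials, one set of variables per site. The braiding in \eqref{cop} and \eqref{copR} is accounted for by using at site $k$ the matrix
\begin{equation}\label{Mk}
M_k=\operatorname{diag}(\zeta_k,\zeta_k^{-1})\,M(x_k),\qquad \zeta_k=U_1\cdots U_{k-1}.
\end{equation}
Let $\va_k,\vb_k$ be the columns of $M_k$, and let $\va_k^*,\vb_k^*$ be the rows of $M_k^{-1}$, which form the dual basis. The level-0 charges are plain sums over sites, and \eqref{rep} gives at each site
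\begin{equation}\label{FE}
F^\alpha=\va\;\theta^\alpha\partial_{w_1}+\vb\;\varepsilon^{\alpha\beta}w_2\partial_{\theta^\beta},\qquad
E_\alpha=\va^*\,w_1\partial_{\theta^\alpha}-\vb^*\,\varepsilon_{\alpha\beta}\theta^\beta\partial_{w_2}.
\end{equation}
In one multiplet, the components of $F$ applied to the states of depth $s$ span the states of depth $s+1$. Indeed, a monomial containing some $\theta$ comes from the first term, and a monomial with no $\theta$ but some $w_2$ comes from the second. With $j,k$ denoting sites, \eqref{copR} becomes
\begin{equation}\label{hhat}
\widehat h=\sum_k iu_kh_k+\sum_{j<k}\big(e_jf_k-f_je_k-\tfrac12E_j\cdot F_k-\tfrac12F_j\cdot E_k\big).
\end{equation}

\paragraph{The Charge $H$.}
As in \cite{Lev,Mat}, we subtract a quadratic expression in the total level-0 charges to make the bilocal part triangular. Since $F_k\cdot E_j=-E_j\cdot F_k$ for $j\ne k$,
\begin{equation}\label{H}
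H:=\widehat h-fe-\tfrac12F\cdot E=\sum_kH_k-\sum_{j<k}\big(2f_je_k+F_j\cdot E_k\big).
\end{equation}
On one site, let $N_1,N_2,N_\theta$ count the variables $w_1,w_2,\theta$. Then $h=N_1-N_2$ and
\begin{equation}\label{quad}
fe=N_2(N_1+1),\qquad F\cdot E=N_\theta(N_1+1)-N_2(2-N_\theta).
\end{equation}
Using $N_1+N_2+N_\theta=\ell$ and $N_\theta\in\{0,1,2\}$, the one-site term is
\begin{equation}
iuh-N_1N_2-\tfrac12N_\theta(N_1+N_2+1)=iuh+\tfrac14\big(h^2-\ell^2-\delta_{N_\theta,1}\big).
\end{equation}
The depth is $s=2N_2+N_\theta$, so $N_\theta=1$ exactly when $s$ is odd. Hence $H$ takes a single value $\eta_s$ at depth $s$, and the gaps are
\begin{equation}\label{gaps}
\nu_s:=\eta_s-\eta_{s+1}=iu^--\lceil s/2\rceil,\qquad s=0,\dots,2\ell-1 .
\end{equation}

For a product $W$, let $\eta_W$ be the eigenvalue of $H$ on $\Omega_W$, and let $\Gamma_W$ be the restriction of $\eta_W-H$ to depth one. Because $H$ commutes with $\gen L$, we can define a rational $2\times2$ matrix $\Lambda_W(\nu)$ by
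\begin{equation}\label{Lambda}
E^J_\beta\,(\nu-\Gamma_W)^{-1}F^\alpha_I\,\Omega_W=\delta^\alpha_\beta\,\big(\Lambda_W(\nu)-1\big)_I{}^J\;\Omega_W .
\end{equation}

\paragraph{One Lowering Step.}
Now place a particle $V$ to the left of $W$. Its braiding leaves $\Gamma_W$ unchanged and conjugates $\Lambda_W$ by $\operatorname{diag}(U,U^{-1})$; this conjugation is understood in what follows. Take $v\in V$ of depth $s$, $v'\in V$ of depth $s+1$ and $\chi\in W$ of depth one, and set $\Gamma=\eta_s+\eta_W-H$. Since $e\chi=0$, equation \eqref{H} gives
\begin{align}
F^\alpha(v\,\Omega_W)&=(F^\alpha v)\,\Omega_W+(F^\alpha\Omega_W)\,v,\nonumber\\
\Gamma(v'\,\Omega_W)&=\nu_s\,v'\,\Omega_W,\label{block}\\
\Gamma(\chi\,v)&=(\Gamma_W\chi)\,v+(E\chi)\cdot(Fv).\nonumber
\end{align}
The components of $E\chi$ are multiples of $\Omega_W$. Thus $\Gamma$ is block triangular on the span of the states $v'\Omega_W$ and $\chi v$.

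\begin{lemma}\label{generic}
Fix $W$ and $\ell$. For all but finitely many values of the rapidity of $V$, the submodule $\N=\Y(\Omega_V\Omega_W)$ contains $V\otimes\Omega_W$.
\end{lemma}
\begin{proof}
Suppose that $v\Omega_W\in\N$ and that $\nu_s$ is not an eigenvalue of $\Gamma_W$. On the span above, the spectral projector onto $\Gamma=\nu_s$ is a polynomial in $\Gamma$. By \eqref{block} it fixes $v'\Omega_W$ and sends $\chi v$ to $(E(\nu_s-\Gamma_W)^{-1}\chi)\cdot(Fv)$. Applying it to $F^\alpha(v\Omega_W)$ shows that both components of $(\Lambda_W(\nu_s)F^\alpha v)\,\Omega_W$ lie in $\N$. The rational function $\det\Lambda_W(\nu)$ does not depend on $V$ and tends to $1$ at infinity. So for all but finitely many $u$, each $\Lambda_W(\nu_s)$ is invertible, and the claim follows by induction on $s$.
\end{proof}

\begin{lemma}\label{generate}
If a submodule $\N\subset V\otimes W$ contains $V\otimes\Omega_W$ and $W$ is cyclic, then $\N=V\otimes W$. The same holds with the factors in the other order.
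\end{lemma}
\begin{proof}
Let $X=\{w\in W: V\otimes w\subset\N\}$. The first formula in \eqref{cop} shows that $X$ is stable under level 0. The bilocal terms then map $V\otimes X$ into itself, so the second formula shows that $X$ is stable under level 1. Since $X$ contains $\Omega_W$, it equals $W$. The other order is treated in the same way.
\end{proof}

\subsection{Two-Particle States}

By \eqref{M} and \eqref{Mk}, the ratios of the lower to the upper entry of $\va_1,\vb_1,\va_2,\vb_2$ are $i/x_1^+$, $ix_1^-$, $ix_1^-/(x_1^+x_2^+)$ and $ix_1^-x_2^-/x_1^+$. Therefore
\begin{equation}\label{parallel}
\va_1\parallel\va_2\iff x_1^-=x_2^+,\qquad
\vb_1\parallel\va_2\iff x_1^+x_2^+=1,\qquad
\va_1\parallel\vb_2\iff x_1^-x_2^-=1 .
\end{equation}
For $W=V_2$ put $\chi^\alpha=\theta^\alpha\partial_{w_1}\Omega_2$. Then
\begin{equation}\label{one}
F^\alpha\Omega_2=\va_2\chi^\alpha,\qquad E_\beta\chi^\alpha=\ell_2\,\delta^\alpha_\beta\,\va_2^*\,\Omega_2,\qquad\Gamma_W=iu_2^- .
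\end{equation}
Inserting this in \eqref{block} and using $iu_2^+=iu_2^--\ell_2$, we find for $v\in V_1$ of depth $s$
\begin{align}
\vb_2^*F^\alpha(v\,\Omega_2)&=(\vb_2^*F^\alpha v)\,\Omega_2,\label{step0}\\
(\Gamma-iu_2^-)\,\va_2^*F^\alpha(v\,\Omega_2)&=(\nu_s-iu_2^+)\,(\va_2^*F^\alpha v)\,\Omega_2 .\label{step1}
\end{align}

\begin{lemma}\label{cyclic}
The product $V_1\otimes V_2$ is cyclic if $x_1^-\ne x_2^+$ and one of the following holds:
\begin{itemize}
\item[(i)] $x_1^+x_2^+\ne1$, and $u_2^+-u_1^-\ne ir$ for all integers $0<r<\ell_1$;
\item[(ii)] $x_1^-x_2^-\ne1$, and $u_2^+-u_1^-\ne ir$ for all integers $0<r<\ell_2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\N=\Y(\Omega_1\Omega_2)$ and assume (i). We show $V_1\otimes\Omega_2\subset\N$ by passing from depth $s$ to depth $s+1$ in $V_1$.

For $s=0$ only the first term of $F^\alpha$ in \eqref{FE} acts. Then \eqref{step0} yields all of depth one, because $\vb_2^*\va_1\ne0$ by \eqref{parallel}. For $0<s<2\ell_1-1$ we have $\nu_s=i(u_1^-+ir)$ with $0<r<\ell_1$, so $\nu_s\ne iu_2^+$. Then \eqref{step0} and \eqref{step1} together yield both components of $(F^\alpha v)\Omega_2$. For $s=2\ell_1-1$ only the second term of $F^\alpha$ acts, and \eqref{step0} suffices because $\vb_2^*\vb_1\ne0$. Lemma~\ref{generate} now gives cyclicity.

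This descent used only \eqref{FE} and \eqref{hhat}, with arbitrary $M_k\in SL(2)$ and arbitrary $u_k$, under the conditions $\va_1\nparallel\va_2$, $\vb_1\nparallel\va_2$ and the stated condition on the rapidities. The bilocal part of \eqref{hhat} is odd under exchange of the sites. Hence $-\widehat h$ has the form \eqref{hhat} with the sites in the opposite order and with $u_k^\pm\to-u_k^\mp$. The same descent gives $\Omega_1\otimes V_2\subset\N$ if $\va_2\nparallel\va_1$, $\vb_2\nparallel\va_1$ and $u_2^+-u_1^-\ne ir$ for $0<r<\ell_2$. By \eqref{parallel} and Lemma~\ref{generate}, this proves case (ii).
\end{proof}

\paragraph{Fusion.}
The formation of bound states at $x_1^-=x_2^+$ is well known \cite{B06,CDO,BdLN}. We need it at level 1 and for all $\ell$, so we include a proof.

\begin{lemma}\label{fusion}
If $x_1^-=x_2^+$, the top state $\Omega$ of $V_1\otimes V_2$ generates a submodule isomorphic to $V(x)$ with $x=(x_1^+,x_2^-,U_1U_2)$.
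\end{lemma}
\begin{proof}
Put $\ell=\ell_1+\ell_2$, and let $X$ be the $\gen g$-module generated by $\Omega$. By \eqref{cop} and \eqref{central}, its central charges are those of $V(x)$. So $V(x)$ is a quotient of $X$ as a $\gen g$-module.

Since $\va_1\parallel\va_2$, we have $\vb_2^*F^\alpha\Omega=0$. Write $G^\alpha=\va_2^*F^\alpha$. By the Poincar\'e--Birkhoff--Witt theorem, $X/fX$ is spanned by $\Omega$, $G^1\Omega$, $G^2\Omega$ and $G^1G^2\Omega$. This quotient records the highest weights of the $\gen R$-multiplets in $X$, which are thus among $\ell,\ell-1,\ell-1,\ell-2$. Hence $\dim X\le4\ell$, and $X\cong V(x)$ as a $\gen g$-module.

Let $u=u_2^-+i\ell/2$ be the rapidity of $x$, and put $D(\J)=\Jh-iu\J$. These operators transform in the adjoint representation, so their common kernel is $\gen g$-invariant. It remains to show that this kernel contains $\Omega$.

Clearly $D(e)\Omega=D(E)\Omega=0$. At $s=0$ the right-hand side of \eqref{step1} vanishes, so $\Gamma F\Omega=iu_2^-F\Omega$. On depth one of $X$ we have $fe=0$ and $F\cdot E=\ell$ by \eqref{quad}. Therefore
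\[
\widehat F\,\Omega=-[\widehat h,F]\,\Omega=(\Gamma-fe-\tfrac12F\cdot E)\,F\Omega=(iu_2^--\tfrac\ell2)\,F\Omega=iu\,F\Omega ,
\]
that is, $D(F)\Omega=0$. Then $D(\{E,F\})\Omega=\{E,D(F)\}\Omega=0$, which covers $\gen g_0$. Finally, $D(f)$ is proportional to $\{\vb_2^*F^1,D(G^2)\}$, and both of these operators annihilate $\Omega$.
\end{proof}

\paragraph{Changing the Order.}
For $y\in\Y$ let $\omega_W(y)\,\Omega_W$ be the depth-zero component of $y\Omega_W$. The bilinear form $(y,y')\mapsto\omega_W(yy')$ has rank at most $\dim W$. Equality holds exactly when $\Omega_W$ generates $W$ and no nonzero submodule has vanishing depth-zero part. As submodules are graded, this means exactly that $W$ is irreducible.

\begin{lemma}\label{order}
The functional $\omega_W$ does not depend on the order of the factors. If $W$ is irreducible, so is every reordering $\widetilde W$, and $y\Omega_W\mapsto y\Omega_{\widetilde W}$ is an isomorphism.
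\end{lemma}
\begin{proof}
The functional of a tensor product is the associative convolution $\omega*\omega'=(\omega\otimes\omega')\circ\Delta$ of those of its factors. The functionals of two fundamental magnons commute by (S) when $u_1-u_2\notin\{0,\pm i\}$, and hence always, by continuity. By Lemma~\ref{fusion}, the functional of any particle is a convolution of fundamental ones. This proves the first claim, and the rank criterion gives the second. In an irreducible product, $y\Omega=0$ holds exactly when $\omega(y'y)=0$ for all $y'$. So the stated map is well defined and bijective.
\end{proof}

For an irreducible pair this isomorphism is $\Sm_{jk}$. It is the only intertwiner with its normalization, because the top state is cyclic.

\begin{lemma}\label{pair}
Theorem~\ref{t1} holds for $n=2$.
\end{lemma}
\begin{proof}
We first note that any product $W$ is irreducible if both $W$ and $W^*$ are cyclic. A proper submodule cannot contain $\Omega_W$. Nor can it contain the state of maximal depth, which a power of $e$ maps onto a nonzero multiple of $\Omega_W$. It is therefore annihilated by the top state of $W^*$, and hence by all of $W^*$.

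Let the pair be nonresonant. Lemma~\ref{cyclic} applies through (i) if $\ell_1<\ell_2$, through (ii) if $\ell_1>\ell_2$, and through at least one of them if $\ell_1=\ell_2$. Resonance is unaffected by reversing the order and replacing both labels $x$ by $\bar x$. So the dual \eqref{dual} is cyclic too, and the product is irreducible.

Now let the pair be resonant. By Lemma~\ref{order} we may choose the order of the factors. We write $(x^+,x^-)$ for a particle, and choose the signs of $U$ for auxiliary particles so that Lemma~\ref{fusion} applies.

(A) Lemma~\ref{fusion} gives a submodule of dimension $4(\ell_j+\ell_k)<16\ell_j\ell_k$.

(B) The labels $(x_k^+,x_j^-)$ and $(x_j^-,x_k^-)$ describe particles with bound-state numbers $r$ and $\ell_k-r$. Lemmas~\ref{fusion} and~\ref{order} give
\[
\omega_j*\omega_k=\omega_{(x_j^+,x_j^-)}*\omega_{(x_k^+,x_j^-)}*\omega_{(x_j^-,x_k^-)}=\omega_{(x_k^+,x_j^-)}*\omega_{(x_j^+,x_k^-)} .
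\]
The rank of the associated form is at most $16r(\ell_j+\ell_k-r)<16\ell_j\ell_k$.

(C) Let $\ell_j<\ell_k$ and $x_j^+x_k^+=1$. The particle $z=(1/x_j^-,x_k^-)$ has bound-state number $\ell_k-\ell_j$, and Lemma~\ref{fusion} embeds $V_k$ in $V_j^*\otimes V(z)$. By duality there is a nonzero intertwiner $V_j\otimes V_k\to V(z)$. Its kernel is a proper submodule, which is nonzero for dimensional reasons. If instead $x_j^-x_k^-=1$, take $z=(x_k^+,1/x_j^+)$ and argue in the same way with $V_k\subset V(z)\otimes V_j^*$. If $\ell_j=\ell_k$, then $V_k\cong V_j^*$ up to the sign of $U_k$, which does not enter the action of $\J$ and $\Jh$ on $V_j\otimes V_k$. The kernel of the invariant pairing is then a proper nonzero submodule.
\end{proof}

\subsection{Many-Particle States}

To pass from pairs to $n$ particles, we scatter an auxiliary particle through the state and let its label approach that of the first particle. This device is due to Kitanine, Maillet and Terras \cite{KMT}, and Nazarov and Tarasov \cite{NT} used it for the same purpose for $\gen{gl}(N)$. In their setting the entries of the monodromy matrix belong to the Yangian by definition. We have only $\J$ and $\Jh$, and Lemma~\ref{generic} takes the place of that property.

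\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose there is a resonant pair. An ordering in which its members are neighbors is reducible by Lemma~\ref{pair}. By Lemma~\ref{order}, every ordering is reducible.

Suppose there is none. We show by induction on $n$ that $W=V_1\otimes Z$ is cyclic, where $Z=V_2\otimes\dots\otimes V_n$. By Lemma~\ref{pair}, $V_1\otimes V_k$ is irreducible for all $k$, including $k=1$. By the rank criterion, $V(z)\otimes V_k$ stays irreducible for labels $z$ near $x_1$ with the same $\ell$. Lemma~\ref{order} then provides normalized intertwiners
\[
\Sm_k(z):V(z)\otimes V_k\to V_k\otimes V(z).
\]
They are continuous in $z$. Indeed, elements $y_i\in\Y$ that produce a basis from the top state at $z=x_1$ do so nearby, and $\Sm_k(z)$ maps each $y_i\Omega$ to the corresponding $y_i\Omega$. By uniqueness, $\Sm_1(x_1)$ is the identity of $V_1\otimes V_1$.

The composite $T(z)=\Sm_n(z)\cdots\Sm_1(z)$ is an intertwiner $V(z)\otimes W\to W\otimes V(z)$ that preserves the top state. Let $z\to x_1$ through labels whose rapidities avoid the finite set of Lemma~\ref{generic}. That lemma gives, for every polynomial $v$ of degree $\ell_1$,
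\begin{equation}
T(z)(v\otimes\Omega_W)\in\Y(\Omega_W\otimes\Omega_1)\subset(\Y\Omega_W)\otimes V(z).
\end{equation}
The vector space on the right does not depend on $z$, so it also contains the limit. At $z=x_1$ the first factor of $T$ is the identity, and the other factors only exchange top states. Thus
\begin{equation}
T(x_1)(v\otimes\Omega_1\otimes\Omega_Z)=v\otimes\Omega_Z\otimes\Omega_1 .
\end{equation}
It follows that $V_1\otimes\Omega_Z\subset\Y\Omega_W$. Since $Z$ is cyclic by induction, $W$ is cyclic by Lemma~\ref{generate}.

The dual \eqref{dual} has no resonant pair either, so it is cyclic too. As noted in the proof of Lemma~\ref{pair}, this makes $W$ irreducible.
\end{proof}

\subsection{Conserved Rapidities and Factorization}

\paragraph{Local Charges from Nonlocal Ones.}
The matrix $\Lambda_W$ can be evaluated by a computation similar to the first level of the nested Bethe ansatz \cite{B05,dLBethe}. Inverting the block triangular operator $\nu-\Gamma$ of \eqref{block} at $s=0$ gives
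\[
\Lambda_{V\otimes W}-1=(\Lambda_V-1)+(\Lambda_W-1)+(\Lambda_W-1)(\Lambda_V-1),
\]
that is, $\Lambda_{V\otimes W}=\Lambda_W\Lambda_V$. With \eqref{one} we obtain
\begin{equation}
\Lambda_W=\Lambda_n\cdots\Lambda_1,\qquad \Lambda_k(\nu)=1+\frac{\ell_k\,\va_k\va_k^*}{\nu-iu_k^-}.
\end{equation}
Set $\nu=ig(t+1/t)$ and $\mathbf t_k=\big(1,\,i/(\zeta_k^2t)\big)^{\mathsf T}$. Equations \eqref{M} and \eqref{Mk} give
\begin{align*}
\nu-iu_k^-&=ig\,(t-x_k^-)\Big(1-\frac1{tx_k^-}\Big),\\
\ell_k\,\va_k\va_k^*\,\mathbf t_k&=-ig\,(x_k^+-x_k^-)\Big(1-\frac1{tx_k^-}\Big)\begin{pmatrix}1\\ i/(\zeta_k^2x_k^+)\end{pmatrix}.
\end{align*}
Hence $\Lambda_k\mathbf t_k=\frac{t-x_k^+}{t-x_k^-}\,\mathbf t_{k+1}$, and so
\begin{equation}\label{Phi}
\Phi_W(t):=(1,\,0)\;\Lambda_W\big(ig(t+1/t)\big)\begin{pmatrix}1\\ i/t\end{pmatrix}=\prod_{k=1}^n\frac{t-x_k^+}{t-x_k^-}.
\end{equation}
The left-hand side is defined by the Yangian charges alone. The expansion of $\log\Phi_W$ at $t=0$ produces the additive quantities $\sum_k\big((x_k^-)^{-r}-(x_k^+)^{-r}\big)$. Up to normalization, these are the eigenvalues of the local higher charges of \cite{BDS}.

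\begin{lemma}\label{labels}
If $W$ has no resonant pair, $\Phi_W$ determines the pairs $(x_k^+,x_k^-)$ up to permutation.
\end{lemma}
\begin{proof}
Since (A) fails, nothing cancels in \eqref{Phi}. So the multisets $\{x_k^+\}$ and $\{x_k^-\}$ are known, and it remains to match them. Draw particle $k$ as the vertical segment from $u_k^+$ down to $u_k^-$, and treat each coset of $i\mathbb Z$ separately. Since (B) fails, two segments are either nested or share at most an end point.

Choose an upper end and a lower end strictly below it, at minimal distance. The segment joining them belongs to the family. Otherwise a segment starting at the first and a segment ending at the second would overlap without being nested. Removing it and repeating recovers all segments.

Each end point fixes the corresponding $x^\pm$ up to inversion. Suppose that two different, mutually inverse values of $x^+$ occur at one point. Since (C) fails, all segments starting there have the same length and the same $x^-$. The same holds with $+$ and $-$ exchanged. For a group of coinciding segments, two values can therefore occur at no more than one of the two ends, and in that case the group uses all the labels at that end. This fixes the matching.
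\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Both products are irreducible by Theorem~\ref{t1}. They are already irreducible under $\J$ and $\Jh$, since $\U$ acts as a scalar. A nonzero solution of \eqref{constraints} is thus bijective. It maps the top state to a multiple of the top state and commutes with $E$, $F$ and $H$. Hence $\Phi_W=\Phi_{W'}$, and the particles agree by Lemma~\ref{labels}.

Conversely, if the particles agree, any suitable product of the $\Sm_{jk}$ is a nonzero solution. By Schur's lemma every solution is proportional to it. Different products coincide because they agree on the top state, which includes the Yang--Baxter equation as a special case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Fix the particle numbers and bound-state numbers. The kernel obeys $y(p)\,\Sm(p,p')=\Sm(p,p')\,y(p')$ for every polynomial $y$ in $\J$ and $\Jh$, and the matrices $y(p)$ are smooth in the momenta.

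Consider a point $(p_0,p_0')$ at which the outgoing particles are not the incoming ones in reverse order. By Theorems~\ref{t1} and~\ref{t2}, the two representations are irreducible and inequivalent. By the density theorem, some $y$ has $y(p_0)=1$ and $y(p_0')=0$. The linear map $X\mapsto y(p)X-Xy(p')$ then has a smooth inverse near this point, so the kernel vanishes there as a distribution.

The kernel is therefore supported on the diagonal described by the delta functions in \eqref{fact}. Being bounded, $\Sm$ then commutes with the projections onto boxes in momentum space. It is thus multiplication by a measurable matrix function. This function obeys \eqref{constraints} almost everywhere, and Theorem~\ref{t2} gives \eqref{fact}.
\end{proof}

\section{Conclusions and Future Directions}

We have determined exactly when a product of AdS/CFT magnons and bound states is irreducible under the dynamic Yangian, and when two irreducible products are equivalent. Real momenta always give irreducible products. The absence of particle production, the conservation of individual momenta and the factorization of the matrix structure thus follow from the level-0 and level-1 charges for any number of particles. This settles the problem raised in \cite{LS} for the dynamic $\gen{su}(2|2)$ Yangian, and the reducibility question of \cite{B07} for symmetric short multiplets.

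Several questions remain open. We have not treated products involving the antisymmetric multiplets of the mirror theory, nor the $q$-deformed algebra. For the hexagon, it remains to derive Yangian invariance from the gauge theory or the string. Finally, our proofs use finite-dimensional multiplets, so the noncompact representations relevant to amplitudes in higher dimensions will need further ideas.

\begin{thebibliography}{99}\small
\bibitem{SW} R.~Shankar and E.~Witten, \emph{The S-matrix of the supersymmetric nonlinear sigma model}, Phys.\ Rev.\ D17, 2134 (1978).
\bibitem{Parke} S.~J.~Parke, \emph{Absence of particle production and factorization of the S-matrix in (1+1)-dimensional models}, Nucl.\ Phys.\ B174, 166 (1980).
\bibitem{Luscher} M.~L\"uscher, \emph{Quantum nonlocal charges and absence of particle production in the two-dimensional nonlinear sigma model}, Nucl.\ Phys.\ B135, 1 (1978).
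\bibitem{LS} F.~Loebbert and A.~Spiering, \emph{Nonlocal symmetries and factorized scattering}, arXiv:1805.11993.
\bibitem{B05} N.~Beisert, \emph{The $su(2|2)$ dynamic S-matrix}, Adv.\ Theor.\ Math.\ Phys.\ 12, 945 (2008), hep-th/0511082.
\bibitem{CP} V.~Chari and A.~Pressley, \emph{Yangians and R-matrices}, Enseign.\ Math.\ 36, 267 (1990).
\bibitem{NT} M.~Nazarov and V.~Tarasov, \emph{On irreducibility of tensor products of Yangian modules associated with skew Young diagrams}, math/0012039.
\bibitem{Molev} A.~I.~Molev, \emph{Irreducibility criterion for tensor products of Yangian evaluation modules}, math/0009183.
\bibitem{FLZ} V.~Futorny, Z.~Li and J.~Zhang, \emph{Irreducibility of the tensor product of Yangian $\mathrm Y(\gen{gl}_{m|n})$ evaluation modules}, arXiv:2607.24334.
\bibitem{B06} N.~Beisert, \emph{The analytic Bethe ansatz for a chain with centrally extended $su(2|2)$ symmetry}, J.\ Stat.\ Mech.\ 0701, P01017 (2007), nlin/0610017.
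\bibitem{MM} T.~Matsumoto and A.~Molev, \emph{Representations of centrally extended Lie superalgebra $\gen{psl}(2|2)$}, arXiv:1405.3420.
\bibitem{dL} M.~de~Leeuw, \emph{Bound states, Yangian symmetry and classical r-matrix for the $AdS_5\times S^5$ superstring}, JHEP 0806, 085 (2008), arXiv:0804.1047.
\bibitem{ADT} G.~Arutyunov, M.~de~Leeuw and A.~Torrielli, \emph{The bound state S-matrix for $AdS_5\times S^5$ superstring}, arXiv:0902.0183.
\bibitem{BdLN} N.~Beisert, M.~de~Leeuw and P.~Nag, \emph{Fusion for the one-dimensional Hubbard model}, arXiv:1503.04838.
\bibitem{B07} N.~Beisert, \emph{The S-matrix of AdS/CFT and Yangian symmetry}, PoS SOLVAY, 002 (2006), arXiv:0704.0400.
\bibitem{AF} G.~Arutyunov and S.~Frolov, \emph{The S-matrix of string bound states}, Nucl.\ Phys.\ B804, 90 (2008), arXiv:0803.4323.
\bibitem{BKV} B.~Basso, S.~Komatsu and P.~Vieira, \emph{Structure constants and integrable bootstrap in planar $\mathcal N=4$ SYM theory}, arXiv:1505.06745.
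\bibitem{Chari} V.~Chari, \emph{Braid group actions and tensor products}, Int.\ Math.\ Res.\ Not.\ 2002, 357 (2002).
\bibitem{Lev} S.~Z.~Levendorskii, \emph{On generators and defining relations of Yangians}, J.\ Geom.\ Phys.\ 12, 1 (1993).
\bibitem{Mat} T.~Matsumoto, \emph{Drinfeld realization of the centrally extended $\gen{psl}(2|2)$ Yangian algebra with the manifest coproducts}, arXiv:2208.11889.
\bibitem{CDO} H.-Y.~Chen, N.~Dorey and K.~Okamura, \emph{The asymptotic spectrum of the $\mathcal N=4$ super Yang--Mills spin chain}, hep-th/0610295.
\bibitem{KMT} N.~Kitanine, J.~M.~Maillet and V.~Terras, \emph{Form factors of the XXZ Heisenberg spin-1/2 finite chain}, Nucl.\ Phys.\ B554, 647 (1999).
\bibitem{dLBethe} M.~de~Leeuw, \emph{The Bethe ansatz for $AdS_5\times S^5$ bound states}, arXiv:0809.0783.
\bibitem{BDS} N.~Beisert, V.~Dippel and M.~Staudacher, \emph{A novel long range spin chain and planar $\mathcal N=4$ super Yang--Mills}, JHEP 0407, 075 (2004), hep-th/0405001.
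\end{thebibliography}

\end{document}
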